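\documentclass[12pt,aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Tr{\mathrm{Tr}}
\def\Re{\mathrm{Re}}

\begin{document}
\title{Color Sextet Pair Production at the LHC at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the complete next-to-leading order (NLO) QCD correction to the production of a color sextet scalar pair, for which only the leading order rate has been available. An identity among $SU(3)$ characters gives the fully differential cross section as an exact linear combination of the known results for a color octet, a color triplet and photon fusion, plus a small loop term that we compute in closed form. The relation extends to Dirac fermions and to any color representation. We also treat the scalar self-couplings and the decay $\Phi_6\to tt$. Published cross sections, together with an estimate of the $3$--$5\%$ photon fusion term, give an NLO sextet rate of $1.96$--$1.99$ times that of a real octet. For a 1 TeV sextet at $\sqrt S=13$ TeV the rate is 95 fb, and the scale uncertainty falls from $^{+46\%}_{-30\%}$ to about $\pm17\%$.
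\end{abstract}
\maketitle

\section{Introduction}

Pair production by the strong interaction is the least model dependent way to look for a new colored particle at the Large Hadron Collider (LHC). Its rate is fixed by the mass, spin and color representation, and any mass limit is only as reliable as the calculation of this rate. The next-to-leading order (NLO) QCD corrections are known for scalars in the triplet \cite{stop} and octet \cite{sgluon,degrande,darme} representations. To our knowledge they have not been obtained for the sextet.

Sextet scalars occur in partially unified theories \cite{moy} and in composite Higgs models \cite{composite}. Chen, Klemm, Rentala and Wang \cite{ckrw} computed their pair production at leading order (LO) and proposed a same-sign dilepton search for $\Phi_6\bar\Phi_6\to tt\bar t\bar t$, reaching 1 TeV with 100 fb$^{-1}$. A recent study of this channel \cite{flacke} quotes a present bound of 1.51 TeV and projects a discovery reach of 1.92 TeV with 3 ab$^{-1}$. It still uses the LO rate, because no NLO implementation of the sextet was available. Elsewhere the $K$-factor has been presumed similar to that of the octet \cite{composite}, and for sextet fermions a representative value $K=3$ has been adopted for lack of a calculation \cite{fermion}. The LO rate is known for any representation \cite{ckrw,kats}. Beyond LO, the known results include single diquark production \cite{han} and the universal threshold terms of pair production \cite{bfs}.

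In this paper we supply the missing correction. The Lagrangian is
\beq
\begin{split}
{\cal L}={}&(D_\mu\Phi_6)^\dagger D^\mu\Phi_6-M^2\Phi_6^\dagger\Phi_6
+\left(f\,t_R^TC^{-1}t_R\,\Phi_6^\dagger+{\rm h.c.}\right)\\
&-\lambda(\Phi_6^\dagger\Phi_6)^2-\lambda'(\Phi_6^\dagger T^a\Phi_6)^2 .
\end{split}
\label{lag}
\eeq
We neglect electroweak and Higgs couplings. We take $f$ small enough that it matters only in the decay, which we treat in the narrow width approximation. For a representation $R$ we write $d_R$ for the dimension, $T^aT^a=C_R$, and $\Tr\,T^aT^b=T_R\delta^{ab}$, so that $d_RC_R=8T_R$. For $R=3,6,8$ one has $C_R=4/3,\ 10/3,\ 3$ and $T_R=1/2,\ 5/2,\ 3$.

For the total QCD rate, our result through order $\alpha_s^3$ is
\beq
\sigma_6=2\sigma_8-\sigma_3+\frac{40}{3}X+2Y .
\label{total}
\eeq
Here $\sigma_8$ and $\sigma_3$ are the NLO cross sections for a real octet and a triplet of the same mass. The term $X$ is the known radiative correction to scalar pair production by two photons, suitably normalized, and $Y$ is an elementary function derived below. Equation (\ref{total}) is exact at this order and at all energies, and it has a fully differential form. The use of characters to evaluate color traces is standard \cite{rsv}. The new point is that, at NLO, one character identity removes every non-abelian diagram that would otherwise have to be recomputed.

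\section{Decay of the Sextet at NLO}

The decay needs only color conservation. Consider a scalar in a representation $R$ contained in $3\otimes3$ or $3\otimes\bar3$, decaying to $tt$ or $t\bar t$ through the same chiral vertex. If the second quark line of the $tt$ final state is read backwards, each diagram has the same kinematic factor in the two cases. The two contractions for identical quarks give only an overall factor.

Let ${\bf T}_1$ and ${\bf T}_2$ be the color charges of the outgoing fermions, so that the scalar carries ${\bf T}_1+{\bf T}_2$. Relative to the Born term, every real, virtual or counterterm contribution at order $\alpha_s$ has one of the color factors
\beq
{\bf T}_i^2=\frac43,\quad {\bf T}_1\cdot{\bf T}_2=\frac{C_R}{2}-\frac43,\quad
{\bf T}_i\cdot({\bf T}_1+{\bf T}_2)=\frac{C_R}{2},\quad ({\bf T}_1+{\bf T}_2)^2=C_R .
\eeq
An octet has one further diagram, in which it mixes with a gluon through a top loop. This is proportional to the gluon momentum and vanishes against the conserved quark current.

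The normalized decay distribution, expanded to order $\alpha_s$, is therefore a linear function of $C_R$. Evaluating it at $C_R=0$, $3$ and $10/3$ gives
\beq
\frac{d\Gamma_6}{\Gamma_6}=\frac{10}{9}\,\frac{d\Gamma_8}{\Gamma_8}-\frac19\,\frac{d\Gamma_1}{\Gamma_1},
\label{decay}
\eeq
where the right-hand side is symmetrized in the two fermions. This holds for any $m_t<M/2$. Since $\Phi_6$ has no spin, the NLO signal is obtained by combining Eq. (\ref{decay}) with the production cross section, to which we now turn.

\section{Production of $\Phi_6$ at NLO}

We set $\lambda=\lambda'=0$ until the end of Sec. \ref{loops}. Let $d\sigma_R(k_1,k_2)$ be the cross section through order $\alpha_s^3$ for producing a scalar in $R$ with momentum $k_1$ and its antiparticle with momentum $k_2$. It is summed over colors and may be integrated against any infrared safe function of $k_1$, $k_2$ and the additional parton momentum. In particular $d\sigma_{\bar3}(k_1,k_2)=d\sigma_3(k_2,k_1)$. By $d\sigma_8$ we mean the cross section for a \emph{real} octet, which is symmetric in $k_1$ and $k_2$.

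All cross sections have the same pole mass $M$, scales and parton distributions. The coupling is the $\overline{\rm MS}$ coupling with the scalar decoupled at zero momentum, as in Ref. \cite{degrande}. We will show that, in each parton channel,
\beq
\boxed{\;d\sigma_6=2\,d\sigma_8+3\,d\sigma_3-4\,d\sigma_{\bar3}+\frac{40}{3}\,dX+2\,dY\;}
\label{main}
\eeq
which integrates to Eq. (\ref{total}). The term $dX$ appears only in gluon fusion and is
\beq
dX=\frac1{64}\,d\sigma^{(1)}_{\gamma\gamma}\Big|_{\alpha\to\alpha_s}.
\label{defX}
\eeq
Here $d\sigma^{(1)}_{\gamma\gamma}$ is the order $\alpha^3$ term, real plus virtual, in the unpolarized cross section for producing a pair of unit charge scalars from two photons. Up to an overall constant it is the gluonic correction to $\gamma\gamma\to\tilde t\tilde t^*$ computed in Ref. \cite{gamgam}. The one-loop amplitude in the crossed channel is given analytically in Ref. \cite{kaiser}. The term $dY$ is given in Eq. (\ref{Y}).

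We begin with the color algebra. For $U\in SU(3)$ let $z=\chi_3(U)$ and $\bar z=\chi_{\bar3}(U)$ be the triplet and antitriplet characters. The decompositions $3\otimes3=6\oplus\bar3$ and $3\otimes\bar3=8\oplus1$ give $\chi_6=z^2-\bar z$ and $\chi_8=z\bar z-1$. Hence
\beq
\chi_6-\chi_8-3\chi_3+4\chi_{\bar3}-1=(z-3)(z-\bar z).
\label{char}
\eeq
Take $U=e^{it_1T^{a_1}}\cdots e^{it_nT^{a_n}}$. The coefficient of $t_1\cdots t_n$ on the left-hand side is $i^n$ times
\beq
\Delta^{a_1\ldots a_n}=\left(\Tr_6-\Tr_8-3\,\Tr_3+4\,\Tr_{\bar3}\right)T^{a_1}\cdots T^{a_n}.
\eeq
On the right-hand side, $z-3$ starts at second order in the $t_i$, with $\Tr_3T^aT^b=\delta^{ab}/2$. The factor $z-\bar z$ starts at third order, with $(\Tr_3-\Tr_{\bar3})T^aT^bT^c=d^{abc}/2$. Therefore
\beq
\Delta^{a_1\ldots a_n}=0\quad(1\le n\le4),\qquad
\Delta^{a_1\ldots a_5}=\frac14\sum\delta^{a_ia_j}d^{a_ka_la_m},
\label{traces}
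\eeq
where the sum runs over the ten ways of splitting five indices into a pair and a triple. The five-index tensor is totally symmetric.

Now consider the interference of any two diagrams. We work in $4-2\epsilon$ dimensions, with physical polarizations for the external gluons. The outgoing scalar lines of the two diagrams join into one closed line, which we call the cut loop. We first treat the terms that contain no other scalar loop.

Each such term is the product of a kinematic factor, a trace $\Tr_R\,T^{a_1}\cdots T^{a_n}$ around the cut loop, and a color tensor from the rest of the graph. Only the trace depends on $R$. For these terms a complex octet gives exactly twice the real octet, since the amplitudes are equal and the factor $1/2$ for identical particles is absent. Their contribution to
\beq
d\sigma_6-2\,d\sigma_8-3\,d\sigma_3+4\,d\sigma_{\bar3}
\label{comb}
\eeq
is thus found by replacing the trace with $\Delta^{a_1\ldots a_n}$. Every generator on the cut loop comes with one power of $g_s$, the two-gluon vertex counting twice. Through order $g_s^6$ there are three cases.

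\begin{itemize}
\item $n\le4$. The term vanishes by Eq. (\ref{traces}). This covers all Born terms. It also covers all terms with a quark or ghost line, since such a line is closed in the squared amplitude and needs at least two vertices for a nonzero color trace.

\item $n=5$. One power of $g_s$ is left, and it must belong to a three-gluon vertex. The structure constant of this vertex is contracted with the symmetric tensor $\Delta^{a_1\ldots a_5}$, so the term vanishes.

\item $n=6$. Every vertex lies on the cut loop. The six generators are joined in pairs by the two incoming gluons and by one more gluon, real or virtual.
\end{itemize}

In the last case we use $T^aT^bT^a=(C_R-\frac32)T^b$ and $if^{abc}T^aT^b=-\frac32T^c$. When the three gluon lines cross zero, one, two or three times, the trace equals $d_RC_R$ times
\beq
C_R^2,\qquad C_R\left(C_R-\tfrac32\right),\qquad \left(C_R-\tfrac32\right)^2,\qquad \left(C_R-\tfrac32\right)(C_R-3),
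\label{chords}
\eeq
respectively. These are all monic quadratics in $C_R$, and they are the same for $3$ and $\bar3$. Moreover,
\beq
d_6C_6^k-d_8C_8^k+d_3C_3^k=0,\ \ 0,\ \ \frac{40}{3}\qquad\text{for}\quad k=1,\ 2,\ 3 .
\eeq
Every $n=6$ term therefore enters Eq. (\ref{comb}) with the same color factor, $40/3$. Stripped of color, these terms are precisely the order $\alpha^3$ graphs of scalar QED without closed loops. In QED the closed loops contribute nothing at this order, because photon self-energies cancel against charge renormalization and triangles vanish by Furry's theorem. With the average $1/64$ over the incoming colors, the sum is $(40/3)\,dX$.

Renormalization preserves this classification. The scalar mass and field renormalizations are proportional to $T^aT^a$. They count as two adjacent generators and accompany the self-energy graphs with the same color factor, so that $dX$ is the finite, renormalized QED correction. The quark, gluon and ghost contributions to the coupling and light field renormalizations are independent of $R$, as are the collinear subtractions. They act on Born terms and so cancel in Eq. (\ref{comb}).

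There remain the terms with a second, virtual scalar loop. We show in Sec. \ref{loops} that they sum to $T_R^2\,dY$ for a complex scalar, where $dY$ does not depend on $R$ and each loop supplies one factor $T_R$. For the real octet each loop is halved, which gives $(3/2)^2dY$. Their contribution to Eq. (\ref{comb}) is
\beq
\left(\frac{25}{4}-2\cdot\frac94-\frac34+\frac44\right)dY=2\,dY .
\eeq
This establishes Eq. (\ref{main}).

The result can be tested against the known threshold terms \cite{bfs}. Near threshold the gluon fusion amplitude is proportional to $\{T^a,T^b\}$. Its square splits into channels $I=1,8,27$, with $C_I=0,3,8$ and with the weights $w_I$ listed in Table \ref{weights}. At NLO each channel has a Coulomb term proportional to $C_R-C_I/2$ and a single soft logarithm with a part proportional to $C_I$. The abelian process has weight 4, unit Coulomb charge and no such logarithm. Equation (\ref{total}) then requires
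\beq
\frac{1430}{9}=108-\frac{22}{9}+\frac{40}{3}\cdot4,\qquad 1060=1080-20,
\eeq
and both relations hold.

\begin{table}[!tb]
\begin{tabular}{| l | c c c | c c |}
\hline
 & $w_1$ & $w_8$ & $w_{27}$ & $\sum w_I(C_R-C_I/2)$ & $\sum w_IC_I$\\
\hline
triplet & $8/3$ & $20/3$ & $0$ & $22/9$ & $20$\\
complex octet & $36$ & $72$ & $108$ & $108$ & $1080$\\
sextet & $100/3$ & $196/3$ & $108$ & $1430/9$ & $1060$\\
\hline
\end{tabular}
\caption{Color weights of gluon fusion at threshold. They obey $\sum w_I=d_RC_R(4C_R-3)$.}
\label{weights}
\end{table}

The same argument gives the total rate for a complex scalar in any irreducible representation. Every character is a polynomial in $z$ and $\bar z$. Write $z=3+u+iv$, where $u$ starts at second order in the $t_i$ and $v$ at third order. The average of $\chi_R$ and $\chi_{\bar R}$ is even in $v$. Through fifth order it is therefore a combination of $1$, $u$ and $u^2$, or equivalently of $1$, $\Re\,\chi_3$ and $\chi_8$. The triplet and octet coefficients are fixed by the traces $d_RC_R$ and $d_RC_R^2$, and the $n=6$ remainder follows from Eq. (\ref{chords}). We find
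\beq
\begin{split}
\sigma_R={}&\frac{2T_R}{15}(3C_R-4)\,\sigma_8+\frac{6T_R}{5}(3-C_R)\,\sigma_3
+8T_R\left(C_R-\tfrac43\right)(C_R-3)\,X\\
&+T_R\left[T_R-\tfrac{3}{10}(2C_R-1)\right]Y .
\end{split}
\label{general}
\eeq

The spin of the heavy particle enters only the kinematic factors. Equations (\ref{main}) and (\ref{general}) thus hold for Dirac fermions as well, including the sextets of Ref. \cite{fermion}. In that case $\sigma_3$ is heavy quark production \cite{nde}, and $\sigma_8$ is gluino production with decoupled squarks \cite{gluino}. The term $X$ comes from $\gamma\gamma\to Q\bar Q$ \cite{kms}, and $Y/4$ is the closed heavy quark loop contribution to $\sigma_3$.

\section{Virtual Sextet Loops}
\label{loops}

Let $s$ be the squared partonic energy and $c$ the cosine of the scattering angle in the partonic rest frame. We define
\beq
\beta=\sqrt{1-\frac{4M^2}{s}},\qquad L=\ln\frac{1+\beta}{1-\beta},\qquad
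a_0=\frac{1-\beta^2}{1-\beta^2c^2},\qquad a_2=1-a_0 .
\eeq
The gluons have momenta $p_{1,2}$ and polarization vectors ${\bf e}_{1,2}$ transverse to the beam, and ${\bf k}$ is the scalar three-momentum. Up to a phase, the Born amplitude is
\beq
{\cal M}_0=g_s^2\left[{\bf e}_1\cdot{\bf e}_2-\frac{8({\bf k}\cdot{\bf e}_1)({\bf k}\cdot{\bf e}_2)}{s(1-\beta^2c^2)}\right]
\left(\{T^a,T^b\}+\beta c\,[T^a,T^b]\right).
\label{born}
\eeq
The $s$-channel gluon supplies the term $g_s^2\,{\bf e}_1\cdot{\bf e}_2\,\beta c\,[T^a,T^b]$. The Born cross sections are
\beq
\begin{split}
\frac{d\sigma^{(0)}_{gg}}{dc}&=\frac{\pi\alpha_s^2\beta}{256\,s}\,(a_0^2+a_2^2)\,d_RC_R\,(4C_R-3+3\beta^2c^2),\\
\frac{d\sigma^{(0)}_{q\bar q}}{dc}&=\frac{\pi\alpha_s^2\beta^3}{9s}\,T_R\,(1-c^2),
\end{split}
\label{lo}
\eeq
in agreement with Ref. \cite{ckrw}.

A virtual scalar loop can occur only in the order $g_s^4$ two-to-two amplitude. The open scalar line takes at least one power of $g_s$, so the loop carries two or three generators. It is either a gluon self-energy or a vertex joining the two incoming gluons to an $s$-channel gluon. Self-energies on the external gluons cancel against the decoupling of the scalar from $\alpha_s$.

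With $\rho=s/M^2+i0$, the subtracted self-energy multiplies the $s$-channel propagator by $1-\alpha_sT_RP/4\pi$, where
\beq
P=-\int_0^1dx\,(1-2x)^2\ln\left[1-x(1-x)\rho\right].
\eeq
In the vertex, the bubble graphs vanish and the two orientations of the triangle combine into $f^{abc}$. The triangle has the numerator $4(l\cdot\epsilon_1)(l\cdot\epsilon_2)(2l+p_1-p_2)^\mu$. After Feynman parametrization it is proportional to
\beq
\epsilon_1\cdot\epsilon_2\,(p_1-p_2)^\mu\int dx\,dy\,(1-x-y)\left[\frac1\epsilon-\ln(M^2-xys)\right],
\eeq
where $x,y\ge0$ and $x+y\le1$. This is the Lorentz structure of the tree vertex. Gauge invariance requires its pole to match that of the self-energy, which fixes the normalization. The vertex is therefore multiplied by $1+\alpha_sT_RW/4\pi$, with
\beq
W=-2\int dx\,dy\,(1-x-y)\ln(1-xy\rho).
\eeq

To evaluate these integrals, let $b_k=k!^2/(2k+3)!$. Expanding the logarithms gives $P=\sum_{k\ge1}(2k+2)b_k\rho^k/k$ and $W=\sum_{k\ge1}2b_k\rho^k/k$. Hence
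\beq
W-P=-2\sum_{k\ge1}b_k\rho^k=\frac13-\frac4\rho\,(\varphi-B),
\eeq
where $\varphi=\arcsin^2(\sqrt\rho/2)$ and $B=-\int_0^1dx\ln[1-x(1-x)\rho]$. The second equality follows from
\beq
\frac{2\varphi}{\rho}=\sum_{k\ge0}\frac{k!^2\rho^k}{(2k+2)!},\qquad
\frac{2B}{\rho}=\sum_{k\ge0}\frac{k!^2\rho^k}{(2k+1)!\,(2k+3)} .
\eeq
Above threshold $\varphi=-(L-i\pi)^2/4$ and $B=2-\beta(L-i\pi)$, and
\beq
\begin{split}
\Re\,P&=\frac29+\frac23\beta^2-\frac13\beta^3L,\\
G\equiv\Re\,(W-P)&=\frac13+(1-\beta^2)\left[\frac{L^2-\pi^2}{4}+2-\beta L\right].
\end{split}
\eeq

In gluon fusion the correction interferes only with the commutator in Eq. (\ref{born}). The color sum is $3d_RC_R=24T_R$, and the polarization sum is $2a_0$. In $q\bar q$ annihilation the correction is an overall factor. In both channels the result has the form $T_R^2\,dY$, with
\beq
\frac{dY_{gg}}{dc}=\frac{3\alpha_s^3}{64\,s}\,\beta^3c^2a_0\,G,\qquad
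\frac{dY_{q\bar q}}{dc}=-\frac{\alpha_s^3}{18\,s}\,\beta^3(1-c^2)\,\Re\,P .
\label{Y}
\eeq
These terms are small. Since $|G|<0.4$, the term $2\,dY_{gg}$ is below $0.2\%$ of the sextet Born rate everywhere for $\alpha_s\simeq0.1$. The term $2\,dY_{q\bar q}$ is below $0.5\%$ of the $q\bar q$ Born rate for $\beta\le0.95$.

Finally we restore the self-couplings in Eq. (\ref{lag}). At first order their tadpole is absorbed into $M$, and their correction to the one-gluon vertex vanishes. What remains is gluon fusion into a virtual pair, which then rescatters through the quartic vertex. That vertex acts on the color matrix $O=\{T^a,T^b\}$ as
\beq
O\to2\lambda\,(O+\Tr\,O)+2\lambda'\left(T^cOT^c+T^c\,\Tr\,T^cO\right).
\eeq
Since $T^cOT^c=(C_R-C_I/2)O$ in channel $I$, the eigenvalues for the sextet are
\beq
\Lambda_1=14\lambda+\tfrac{20}{3}\lambda',\qquad
\Lambda_8=2\lambda+\tfrac{26}{3}\lambda',\qquad
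\Lambda_{27}=2\lambda-\tfrac43\lambda'.
\eeq
The loop integral is the familiar scalar loop of $gg\to H$. It multiplies the contact term $g_s^2\,{\bf e}_1\cdot{\bf e}_2\,O$ by $1-\Lambda_IF/16\pi^2$, where $F=(1-\beta^2)\varphi-1$. Summing over channels with the weights of Table \ref{weights}, the term to be added to Eq. (\ref{main}) is
\beq
\frac{d\sigma_\lambda}{dc}=-\frac{\alpha_s^2\beta a_0}{2048\pi s}
\left[(1-\beta^2)\frac{\pi^2-L^2}{4}-1\right]
\left(\frac{2440}{3}\lambda+\frac{5800}{9}\lambda'\right).
\eeq
At threshold the relative correction is $-0.073\lambda-0.058\lambda'$. As a check, take a triplet with $\lambda=0$ and $\lambda'=g_s^2/2$. The same formulas give $(\alpha_s/\pi)C_3(1/2-\pi^2/8)$ in the singlet channel at threshold, which is the four-squark term found in Ref. \cite{my}.

\section{Rates for the search through $tt\bar t\bar t$}

Equation (\ref{main}) can be evaluated to any numerical precision with existing calculations. Here we show its size by hand, for $\lambda=\lambda'=0$, and we drop $Y$. We take $\sigma_3$ and $\sigma_8$ from Table I of Ref. \cite{degrande}, which uses our renormalization scheme, NNPDF2.3 distributions and scales equal to $M$. These inputs are reproduced in Table \ref{inputs}. Unlike the preceding results, the value we use for $X$ in this section is an estimate.

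\begin{table}[!tb]
\begin{tabular}{| c c | c c | c c |}
\hline
$\sqrt S$ (TeV) & $M$ (GeV) & $\sigma_3^{\rm LO}$ & $\sigma_8^{\rm LO}$ & $\sigma_3^{\rm NLO}$ & $\sigma_8^{\rm NLO}$\\
\hline
13 & 500 & 389.0 & 3619 & 506.2 & 4977\\
13 & 750 & 33.06 & 295.1 & 40.01 & 381.7\\
13 & 1000 & 4.614 & 39.83 & 5.219 & 48.22\\
8 & 500 & 65.94 & 587.8 & 77.64 & 743.1\\
8 & 750 & 3.504 & 29.77 & 3.699 & 33.53\\
8 & 1000 & 0.2875 & 2.328 & 0.2775 & 2.398\\
\hline
\end{tabular}
\caption{Triplet and real octet pair production cross sections in fb, from Ref. \cite{degrande}.}
\label{inputs}
\end{table}

Let $A$ be the Born counterpart of $X$, that is, $\sigma^{(0)}_{\gamma\gamma}/64$ with $\alpha\to\alpha_s$, folded with the gluon luminosity. It is the coefficient of $d_RC_R^2$ in Eq. (\ref{lo}), so that $20A=\sigma_8^{\rm LO}-3\sigma_3^{\rm LO}$. Writing $X=(\alpha_s/\pi)\,\delta\,A$, we have
\beq
\frac{40}{3}X=\frac{2\alpha_s}{3\pi}\,\delta\left(\sigma_8^{\rm LO}-3\sigma_3^{\rm LO}\right).
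\label{Xest}
\eeq
A change of one unit in $\delta$ moves $\sigma_6$ by only $0.5$--$0.6\%$.

Suppose that the luminosity falls as $\tau\,d{\cal L}/d\tau\propto\tau^{-\nu}$, where $\tau=s/S$. Then $\delta$ is a ratio of moments,
\beq
\frac\alpha\pi\,\delta(\nu)=\frac{\int ds\,s^{-1-\nu}\,\sigma^{(1)}_{\gamma\gamma}}{\int ds\,s^{-1-\nu}\,\sigma^{(0)}_{\gamma\gamma}} .
\eeq
The moment $\nu=1$ is known exactly. For an effective Lagrangian $c_1({\bf E}^2-{\bf B}^2)^2+c_2({\bf E}\cdot{\bf B})^2$, the forward light-by-light sum rule \cite{pv} reads $\int ds\,\sigma_{\gamma\gamma}/s^2=\pi(4c_1+c_2)/4$. Through two loops in scalar QED \cite{ritus},
\beq
(c_1,c_2)=\frac{\alpha^2}{360M^4}\,(7,\,4)+\frac{\alpha^3}{\pi M^4}\left(\frac{275}{2592},\,\frac{4}{81}\right).
\eeq
It follows that $\delta(1)=1535/288\simeq5.33$.

For other values of $\nu$ we separate the Coulomb term, $\sigma^{(1)}_{\gamma\gamma}\supset(\pi\alpha/2\beta)\,\sigma^{(0)}_{\gamma\gamma}$, and write $\delta(\nu)=h(\nu)+r(\nu)$ with $h$ the Coulomb part. In terms of $\xi=1-\beta^2$,
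\beq
\sigma^{(0)}_{\gamma\gamma}=\frac{\pi\alpha^2}{4M^2}\left[2\xi(1+\xi)\beta-\xi^2(2-\xi)L\right].
\eeq
The moments reduce to Euler beta functions and to $m_k=\int_0^1d\beta\,\xi^kL$, which obey $m_0=2\ln2$ and $(2k+1)m_k=2k\,m_{k-1}-1/k$. This gives
\beq
h(\nu)=9.99,\ \ 11.73,\ \ 13.15,\ \ 14.38\qquad\text{for}\quad\nu=1,\ 2,\ 3,\ 4 .
\eeq
In particular $r(1)=-4.66$.

The remainder $r(\nu)$ tends to a finite threshold value as $\nu\to\infty$. We approximate it by $r(1)$ and allow an error of $\pm1.5$, which is a judgment and not a proven bound. For comparison, the non-Coulomb $C_F$ coefficients given in Ref. \cite{my} for threshold annihilation into $gg$ and $\gamma\gamma$ are $-4.7$ and $-5.7$, both within this range.

The slope $\nu=\partial\ln A/\partial\ln S$ follows from Table \ref{inputs}. Between 8 and 13 TeV its mean values are $1.89$, $2.39$ and $2.96$ for the three masses, and these are well described by $\nu\simeq0.9+21M/\sqrt S$. We interpolate $h$ and use $\alpha_s=0.095$, $0.091$ and $0.088$ in Eq. (\ref{Xest}). The results are shown in Table \ref{results}.

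\begin{table}[!tb]
\begin{tabular}{| c c | c c | c | c c c | c c |}
\hline
$\sqrt S$ (TeV) & $M$ (GeV) & $\nu$ & $\delta$ & $\sigma_6^{\rm LO}$ & $2\sigma_8-\sigma_3$ & $\frac{40}{3}X$ & $\sigma_6^{\rm NLO}$ & $K$ & $\sigma_6/\sigma_8$\\
\hline
13 & 500 & 1.7 & 6.6 & 6849 & 9448 & 326 & 9770 & 1.43 & 1.96\\
13 & 750 & 2.1 & 7.2 & 557.1 & 723.4 & 27 & 751 & 1.35 & 1.97\\
13 & 1000 & 2.5 & 7.8 & 75.05 & 91.22 & 3.8 & 95.0 & 1.27 & 1.97\\
8 & 500 & 2.2 & 7.4 & 1110 & 1409 & 58 & 1470 & 1.32 & 1.97\\
8 & 750 & 2.9 & 8.4 & 56.04 & 63.36 & 3.1 & 66.5 & 1.19 & 1.98\\
8 & 1000 & 3.5 & 9.1 & 4.369 & 4.519 & 0.25 & 4.77 & 1.09 & 1.99\\
\hline
\end{tabular}
\caption{Sextet pair production cross sections in fb, with $K=\sigma_6^{\rm NLO}/\sigma_6^{\rm LO}$. The columns $2\sigma_8-\sigma_3$ and $\sigma_6/\sigma_8$ are at NLO. The column $\frac{40}{3}X$ is the estimate described in the text.}
\label{results}
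\end{table}

The photon fusion term is $3$--$5\%$ of the total, and the error allowed for $\delta$ changes $\sigma_6$ by less than $1\%$. We have also taken $A$ from the LO calculation, whose parton distributions and coupling need not be those of the NLO one. That difference is formally of higher order, and a $30\%$ change in $A$ would move $\sigma_6$ by at most $1.6\%$. We therefore regard the entries as accurate to about $2\%$, before the usual scale and parton distribution uncertainties.

The octet term dominates, and with it the scale dependence. At 13 TeV and $M=1$ TeV the bands of Ref. \cite{degrande} are $^{+46\%}_{-30\%}$ at LO and $^{+15\%}_{-16\%}$ at NLO for the octet, and $^{+44\%}_{-28\%}$ and $^{+11\%}_{-13\%}$ for the triplet. We combine them coherently and let $X$ vary by half its value. The sextet uncertainty then falls from $^{+46\%}_{-30\%}$ to about $\pm17\%$.

For the same-sign dilepton final state of Ref. \cite{ckrw}, the rate is multiplied by $(32/729)\,{\rm BR}^2(\Phi_6\to tt)$. At this mass and energy, and for unit branching ratio, it rises from 3.3 fb to 4.2 fb before cuts. Between 750 and 1000 GeV the cross section falls roughly as $M^{-7}$. For a fixed experimental sensitivity, the mass reach near 1 TeV thus rises by about $3\%$, and its scale uncertainty is halved from about $5\%$. The ratio $\sigma_6/\sigma_8$ is nearly constant up to $M/\sqrt S=1/8$, which corresponds to 1.6 TeV at 13 TeV. This suggests that the same ratio applies near the present bound.

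Equation (\ref{main}) also predicts an effect that is absent at LO. The terms $d\sigma_8$, $dX$ and $dY$ are symmetric in $k_1$ and $k_2$, so that
\beq
d\sigma_6(k_1,k_2)-d\sigma_6(k_2,k_1)=7\left[d\sigma_3(k_1,k_2)-d\sigma_3(k_2,k_1)\right].
\eeq
The mechanism is the one behind the top quark charge asymmetry \cite{kr}, and 7 is the cubic index of the sextet. In the same-sign dilepton sample, the lepton charge tells $\Phi_6$ from $\bar\Phi_6$. The corresponding effect in the pair production of a real octet vanishes identically.

\section{Conclusion}

We have determined the NLO QCD cross section for color sextet pair production, fully differentially and with no kinematic approximation. It equals a fixed combination of the octet, triplet and photon fusion cross sections, plus the closed-form term in Eq. (\ref{Y}). Together with the self-coupling correction and the decay relation (\ref{decay}), this gives the $tt\bar t\bar t$ signal at NLO in the narrow width approximation. The production formula also covers sextet fermions and, for total rates, all higher representations.

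The numerical values rest on published triplet and octet rates and on an estimate of the small photon fusion term. That estimate can be removed by folding the known function in Eq. (\ref{defX}) with the gluon luminosity. We have not simulated events or recomputed selection efficiencies, so we claim no new experimental mass limit. Existing limits and projections can now be normalized to the NLO rate, which in the range considered is just under twice that of a real octet.

\end{document}
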